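# Strategically robust equilibria from Nash's map: a short proof of PPAD membership and existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanzetti, Fricker, Bolognani, Dörfler and Paccagnan proved that computing an approximate strategically robust equilibrium is in PPAD. Their proof uses optimal-transport duality, approximation by linear circuits, and the complexity theory of concave games. We give a short proof whose only external ingredient is that finding approximate Brouwer fixed points is in PPAD. We replace the transport budget by a fine and give each player one extra bit, which says whether to impose the fine. The problem then reduces to Nash equilibrium in an ordinary finite game. The same fine shortens the proof of existence for compact action spaces.

## 1. Introduction

### Definitions and statements

There are $N$ players. Player $i$ has a nonempty compact metric action space $A_i$ and a continuous payoff $u_i$ on $A=\prod_jA_j$. Write $X_i=\prod_{j\ne i}A_j$, and let $\mathcal P(\cdot)$ denote the probability measures with the weak topology. For $q\in\mathcal P(A_i)$ and $\nu\in\mathcal P(X_i)$, put $U_i(q,\nu)=\int u_i\,d(q\otimes\nu)$.

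Given a mixed profile $p$, player $i$ guards against an *ambiguity set* $B_i(p_{-i})\subseteq\mathcal P(X_i)$. Her robust payoff from $q$ is
$$V_i(q,p_{-i})=\min_{\nu\in B_i(p_{-i})}U_i(q,\nu).$$
The profile $p$ is a *$\delta$-approximate strategically robust equilibrium* ($\delta$-SRE) if
$$V_i(q,p_{-i})\le V_i(p_i,p_{-i})+\delta\qquad\text{for all $i$ and all }q\in\mathcal P(A_i).$$
An SRE is a $0$-SRE. Unless stated otherwise, the ambiguity set is the Wasserstein ball
$$B_i(p_{-i})=\{\nu:W_s(\mu_i,\nu)\le\varepsilon\},\qquad \mu_i=\bigotimes_{j\ne i}p_j .$$
Here $s\ge1$, $\varepsilon\ge0$, and $d_i$ is a metric inducing the topology of $X_i$. The number $W_s(\mu,\nu)^s$ is the minimum of $\int d_i^s\,d\gamma$ over couplings $\gamma$ of $\mu$ and $\nu$.

Our main target is the following result of Lanzetti et al.

**Theorem A** ([1, Theorem 2]). *Given a finite $N$-player game and rationals $\varepsilon\ge0$ and $\delta>0$, finding a $\delta$-SRE is in PPAD.*

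The payoffs and distances are given as tables of rationals. All numbers, including $\varepsilon$ and $\delta$, are in binary, and $N$ is part of the input. The exponent $s$ may be any fixed rational. More generally, it suffices that the numbers $(d_i/\varepsilon)^s$ be computable to $k$ binary places in time polynomial in $k$ and the input size.

We also reprove the three existence results of that paper.

**Theorem B** ([1, Theorem 1, Corollary 1, Theorem 3]).

(a) *For arbitrary ambiguity maps $B_i$ that are upper and lower hemicontinuous with nonempty compact values, an SRE exists.*

(b) *For Wasserstein balls, an SRE exists.*

(c) *For Wasserstein balls, if each $A_i\subset\mathbb R^n$ is convex and $u_i$ is concave in $a_i$, a pure SRE exists.*

### Previous proofs

The only earlier proof of Theorem A that I know is the one in [1]. It has five steps:

1. Rewrite the robust payoff by strong duality [2], and bound the dual multiplier.
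2. Prove a Lipschitz bound for the resulting nonsmooth concave payoffs.
3. Approximate these payoffs by linear arithmetic circuits, using a theorem of Fearnley, Goldberg, Hollender and Savani [3].
4. Reparametrize the strategy sets as well-bounded bodies with separation oracles.
5. Apply the theorem of Papadimitriou, Vlatakis-Gkaragkounis and Zampetakis [4] that concave games are in PPAD. That theorem rests on a computational version of Kakutani's theorem.

Other general membership theorems are available [5, 6]. Substituting one of them in step 5 would again leave much of the work inside the citation.

For existence, [1] uses Berge's and Glicksberg's theorems, together with a proof that Wasserstein balls are hemicontinuous in their centre. The follow-up [7], on aggregative games, also uses set-valued analysis and duality.

### What is new

The contribution is a reduction (Lemmas 1 and 2) from SRE to Nash equilibrium in an explicit finite game with ordinary expected payoffs. It removes all five steps above. No duality or minimax theorem, optimization algorithm, or set-valued map is used.

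Remark 2 of [1] observes that Nash's classical argument via Brouwer does not apply to SRE, because it is not enough to check pure deviations. In our game it is enough, and Nash's argument applies unchanged. We include that argument in full (Lemma 3).

For Theorem B, Lemma 1 replaces the hemicontinuity analysis of Wasserstein balls by one formula. The remaining arguments there, including all of part (a), are classical. We write them out so that Brouwer's theorem is the only fixed point theorem used.

Several ingredients have precedents. Fictitious adversaries are used for soft deviation penalties in [8, 9], whereas here the budget is a hard constraint that depends on the other players' strategies. The multiplier is already part of a player's strategy in [1]. Splitting a player into one agent per contingency is Selten's agent form [10]. Lemma 1 is an instance of the classical exact-penalty principle, proved by the usual device of mixing with a strictly feasible point.

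## 2. Replacing the budget by a fine

Shift and rescale the payoffs so that $0\le u_i\le1$, and rescale $\delta$ accordingly. In Sections 2 and 3 assume $\varepsilon>0$, and put
$$c_i(x,y)=\bigl(d_i(x,y)/\varepsilon\bigr)^s .$$

Fix $i$ and $p_{-i}$. A *plan* is a probability measure $\gamma$ on $X_i\times X_i$ with first marginal $\mu_i$. Write $\gamma_2$ for its second marginal and $C(\gamma)=\int c_i\,d\gamma$ for its cost. By the definition of $W_s$,
$$V_i(q,p_{-i})=\min\{U_i(q,\gamma_2):\gamma\text{ is a plan with }C(\gamma)\le1\}.\tag{1}$$
Write $t^+=\max(t,0)$.

**Lemma 1.** *With the minimum taken over all plans,*
$$V_i(q,p_{-i})=\min_\gamma\bigl[\,U_i(q,\gamma_2)+(C(\gamma)-1)^+\bigr].$$

*Proof.* Over plans of cost at most $1$, the minimum is $V_i(q,p_{-i})$ by (1). Suppose $\gamma$ has cost $C>1$. Let $\gamma^0$ be the plan that moves nothing, which has cost $0$. The plan $\frac1C\gamma+(1-\frac1C)\gamma^0$ has cost $1$. Since $0\le U_i\le1$,
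$$V_i(q,p_{-i})\le\tfrac1C\,U_i(q,\gamma_2)+\bigl(1-\tfrac1C\bigr)\le U_i(q,\gamma_2)+(C-1).\qquad\square$$

## 3. An ordinary finite game

Let the given game $G$ be finite. Define
$$g_i(a,\ell;x,y)=u_i(a,y)+\ell\,\bigl(c_i(x,y)-1\bigr).$$
The game $G^*$ has two kinds of agents, all moving simultaneously.

- **Player $i$** chooses $(a_i,\ell_i)\in A_i\times\{0,1\}$.
- **Adversary $(i,x)$**, one for each $i$ and each $x\in X_i$, chooses $y_{i,x}\in X_i$.

Player $i$ receives $g_i(a_i,\ell_i;x,y_{i,x})$ evaluated at $x=a_{-i}$. Adversary $(i,x)$ receives $-g_i(a_i,\ell_i;x,y_{i,x})$, whether or not $x=a_{-i}$.

Thus adversary $(i,x)$ decides where the opponents' profile $x$ is transported, and the bit $\ell_i$ switches the fine on. A mixed profile is an *$\eta$-Nash equilibrium* if no agent can raise its expected payoff by more than $\eta$ by deviating.

**Lemma 2.** *In an $\eta$-Nash equilibrium of $G^*$, let $p_i$ be the distribution of $a_i$. Then $p$ is a $2\eta$-SRE of $G$.*

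*Proof.* Fix $i$. Let $\lambda=\Pr(\ell_i=1)$, and let $k_x$ be the mixed strategy of adversary $(i,x)$. Put
$$\gamma(x,y)=\mu_i(x)\,k_x(y),\qquad h(x,y)=\sum_ap_i(a)u_i(a,y)+\lambda\bigl(c_i(x,y)-1\bigr).$$
Then $\gamma$ is a plan, and it does not depend on player $i$'s own strategy. The expected payoffs are
$$\sum_{x,y}\gamma(x,y)h(x,y)\ \text{ for player }i,\qquad-\sum_yk_x(y)h(x,y)\ \text{ for adversary }(i,x).\tag{2}$$

Let $\gamma^*$ attain the minimum in (1) for the strategy $p_i$. For every $q\in\mathcal P(A_i)$,
$$
\begin{aligned}
V_i(q,p_{-i})
&\le U_i(q,\gamma_2)+(C(\gamma)-1)^+\\
&\le \sum_{x,y}\gamma(x,y)h(x,y)+\eta\\
&\le \sum_x\mu_i(x)\min_yh(x,y)+2\eta\\
&\le \sum_{x,y}\gamma^*(x,y)h(x,y)+2\eta\\
&= V_i(p_i,p_{-i})+\lambda\bigl(C(\gamma^*)-1\bigr)+2\eta .
\end{aligned}
$$
The first inequality is Lemma 1. Its right side is what player $i$ earns by deviating to $q$, with $\ell_i=1$ if $C(\gamma)>1$ and $\ell_i=0$ otherwise. This gives the second inequality. The third holds because each adversary is within $\eta$ of a best reply. The fourth holds because $\gamma^*$ has first marginal $\mu_i$.

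Finally, $\lambda(C(\gamma^*)-1)\le0$, which proves the claim. $\square$

## 4. Proof of Theorem A

We use the standard computational form of Brouwer's theorem. It is due to Papadimitriou [11]; for this formulation see Etessami and Yannakakis [12, Proposition 2.2].

> **Brouwer is in PPAD.** Suppose each instance specifies a nonempty polytope $Z$ and a map $F:Z\to Z$. Suppose that rational linear inequalities defining $Z$, a Lipschitz constant for $F$, and the rational value $F(z)$ at any rational $z\in Z$ are computable in polynomial time. Then, given a rational $\alpha>0$ in binary, finding a rational $z\in Z$ with $\|F(z)-z\|_\infty\le\alpha$ is in PPAD.

The next lemma is Nash's argument [13] with the error tracked. It is well known; compare [12, 14, 15].

**Lemma 3.** *Consider a family of finite games for which one can, in polynomial time, list the agents and their actions, bound the absolute values of the payoffs, and compute the rational expected payoffs at any rational mixed profile. Then finding an $\eta$-Nash equilibrium, with $\eta>0$ in binary, is in PPAD.*

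*Proof.* Rescale the payoffs to $[0,1]$, and $\eta$ with them. Let $Z\subset\mathbb R^m$ be the polytope of mixed profiles, where $m$ is the number of agent–action pairs. Let $r_{jb}(z)\in[-1,1]$ be the gain of agent $j$ from switching to the pure action $b$. Nash's map is
$$F_{jb}(z)=\frac{z_{jb}+r_{jb}(z)^+}{S_j(z)},\qquad S_j(z)=1+\sum_br_{jb}(z)^+\in[1,m+1].$$
It maps $Z$ to itself and is computable in polynomial time.

Expected payoffs are $1$-Lipschitz for $\|\cdot\|_1$, as one sees by changing one agent's strategy at a time. So the numerator is $3$-Lipschitz and $S_j$ is $2m$-Lipschitz. Since $S_j\ge1$ and $0\le F_{jb}\le1$, each $F_{jb}$ is $(2m+3)$-Lipschitz. Hence finding $z$ with
$$\|F(z)-z\|_\infty\le\frac{\eta^2}{m(m+1)}$$
is in PPAD. At such a point, the identity $\sum_bz_{jb}r_{jb}=0$ gives
$$\sum_b(r_{jb}^+)^2=S_j\sum_br_{jb}\,(F_{jb}-z_{jb})\le\eta^2 .$$
So no pure deviation gains more than $\eta$, and therefore no mixed deviation does. $\square$

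*Proof of Theorem A.* If $\varepsilon=0$, a $\delta$-SRE is a $\delta$-Nash equilibrium of $G$, and Lemma 3 applies to $G$.

Let $\varepsilon>0$, and suppose first that the costs $c_i$ are available exactly as rationals, as they are for integer $s$. The input contains $N|A|$ payoff entries. The game $G^*$ has at most $N+N|A|$ agents, each with at most $2|A|$ actions. Its payoffs are bounded in absolute value by $1+\max_{i,x,y}c_i(x,y)$. Its expected payoffs are computed in polynomial time by (2), so its full payoff table is never needed. Apply Lemma 3 to $G^*$ with $\eta=\delta/2$, and then Lemma 2.

In general, put $\eta=\delta/6$ and round each cost to a rational within $\eta$. This changes each payoff of $G^*$ by at most $\eta$. Apply Lemma 3 to the rounded game. Its $\eta$-Nash equilibria are $3\eta$-Nash equilibria of $G^*$, and Lemma 2 turns each of them into a $\delta$-SRE. $\square$

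For $\varepsilon>0$ we used neither symmetry nor the triangle inequality. The proof therefore covers all nonnegative transport costs that vanish on the diagonal.

## 5. Proof of Theorem B

For finite games, part (b) already follows from Nash's theorem and Lemma 2 with $\eta=0$. For compact action spaces we use an argument going back to Nikaidô and Isoda [16].

**Lemma 4.** *Let $K_1,\dots,K_N$ be nonempty compact convex subsets of topological vector spaces. Let $f_i$ be continuous on $K=\prod_jK_j$ and concave in its $i$th argument. Then some $p\in K$ satisfies $f_i(q_i,p_{-i})\le f_i(p)$ for all $i$ and all $q_i\in K_i$.*

*Proof.* The function $D(q,p)=\sum_i[f_i(q_i,p_{-i})-f_i(p)]$ is continuous, is concave in $q$, and vanishes at $q=p$. If the lemma fails, the open sets $\{p:D(q,p)>0\}$ cover $K$. Take a finite subcover, given by $q^1,\dots,q^k$.

For $t$ in the probability simplex of $\mathbb R^k$, put
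$$p(t)=\sum_jt_jq^j,\qquad T_j(t)=\frac{D(q^j,p(t))^+}{\sum_lD(q^l,p(t))^+}.$$
The denominator is positive, so $T$ is a continuous self-map of the simplex. By Brouwer's theorem it has a fixed point $t$. There, $t_j>0$ implies $D(q^j,p(t))>0$. Concavity gives the contradiction
$$0=D(p(t),p(t))\ge\sum_jt_jD(q^j,p(t))>0.\qquad\square$$

We use three textbook facts about compact metric spaces:

- The space of probability measures is compact and metrizable.
- The distance $W_s$ metrizes it, and so is jointly continuous [17, Theorem 6.9].
- Forming product measures is continuous. Indeed, by Stone–Weierstrass it suffices to test against functions $\varphi(x)\psi(y)$, for which the integral factors.

In particular, $U_i$ and $p_{-i}\mapsto\mu_i$ are continuous.

Each $V_i(\cdot,p_{-i})$ is a minimum of affine functions and hence concave. By Lemma 4 with $K_i=\mathcal P(A_i)$, parts (a) and (b) follow once $V_i$ is shown to be continuous.

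*Part (a).* Let $(q^n,p^n_{-i})\to(q,p_{-i})$. By lower hemicontinuity, a minimizer for $V_i(q,p_{-i})$ is a limit of points of $B_i(p^n_{-i})$. Hence $\limsup V_i(q^n,p^n_{-i})\le V_i(q,p_{-i})$.

For the other direction, pass to a subsequence that realizes the lower limit and along which the minimizers converge. Their limit lies in the closed set $B_i(p_{-i})$ by upper hemicontinuity. Hence $\liminf V_i(q^n,p^n_{-i})\ge V_i(q,p_{-i})$.

*Part (b).* If $\varepsilon=0$, then $V_i(q,p_{-i})=U_i(q,\mu_i)$ is continuous. If $\varepsilon>0$, group the plans in Lemma 1 by their second marginal:
$$V_i(q,p_{-i})=\min_{\nu\in\mathcal P(X_i)}\Bigl[U_i(q,\nu)+\bigl(W_s(\mu_i,\nu)^s/\varepsilon^s-1\bigr)^+\Bigr].$$
The bracket is continuous in $(q,p_{-i},\nu)$ on a compact space, hence uniformly continuous. The minimum is now over a fixed set, so $V_i$ is continuous.

*Part (c).* Take $K_i=A_i$, and let $f_i$ be the restriction of $V_i$ to point masses. It is continuous by the proof of (b). It is concave in $a_i$, being a minimum of the concave functions $a_i\mapsto\int u_i(a_i,y)\,d\nu(y)$. Lemma 4 gives a pure profile with no profitable pure deviation. By Jensen's inequality, a mixed deviation does no better than its mean against any $\nu$. The profile is therefore an SRE. $\square$

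## References

1. N. Lanzetti, S. Fricker, S. Bolognani, F. Dörfler, D. Paccagnan. Strategically robust game theory via optimal transport. arXiv:2507.15325, 2025.
2. J. Blanchet, K. Murthy. Quantifying distributional model risk via optimal transport. *Math. Oper. Res.* 44 (2019), 565–600.
3. J. Fearnley, P. Goldberg, A. Hollender, R. Savani. The complexity of gradient descent: CLS = PPAD ∩ PLS. *J. ACM* 70 (2022).
4. C. Papadimitriou, E.-V. Vlatakis-Gkaragkounis, M. Zampetakis. The computational complexity of multi-player concave games and Kakutani fixed points. *EC* 2023; arXiv:2207.07557.
5. M. Bernasconi, M. Castiglioni, A. Celli, G. Farina. Improved hardness results for min-max optimization with coupled constraints. arXiv:2411.03248.
6. A. Filos-Ratsikas, K. A. Hansen, K. Høgh, A. Hollender. PPAD-membership for problems with exact rational solutions: a general approach via convex optimization. arXiv:2312.01237.
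7. A. Feik, N. Lanzetti, S. Bolognani, F. Dörfler, D. Paccagnan. Strategically robust aggregative games. arXiv:2604.23669, 2026.
8. E. Mazumdar, K. Panaganti, L. Shi. Tractable equilibrium computation in Markov games through risk aversion. arXiv:2406.14156, 2024.
9. B. Velasevic, N. Lanzetti, E. Mazumdar. Strategically robust multi-agent control. arXiv:2611.16388, 2026.
10. R. Selten. Reexamination of the perfectness concept for equilibrium points in extensive games. *Int. J. Game Theory* 4 (1975), 25–55.
11. C. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. *J. Comput. System Sci.* 48 (1994), 498–532.
12. K. Etessami, M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM J. Comput.* 39 (2010), 2531–2597.
13. J. Nash. Non-cooperative games. *Ann. of Math.* 54 (1951), 286–295.
14. C. Daskalakis, P. Goldberg, C. Papadimitriou. The complexity of computing a Nash equilibrium. *SIAM J. Comput.* 39 (2009), 195–259.
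15. C. Daskalakis, A. Fabrikant, C. Papadimitriou. The game world is flat: the complexity of Nash equilibria in succinct games. *ICALP* 2006.
16. H. Nikaidô, K. Isoda. Note on non-cooperative convex games. *Pacific J. Math.* 5 (1955), 807–815.
17. C. Villani. *Optimal Transport: Old and New.* Springer, 2009.
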